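# A short proof of the existence of stationary distributions for McKean–Vlasov equations with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Wang proved that a McKean–Vlasov equation driven by a pure jump Lévy process has a stationary distribution under a Lyapunov condition on the drift. We give a short proof, based on one bounded test function, one tangent-line inequality and the Schauder–Tychonoff theorem. It treats their subcritical and critical cases together. It does not use their Feller assumption, uniqueness for the frozen equation, or their restriction $\theta_1\ge 1-\beta/2$. Their multiplicity theorem follows from the same lemma, with half the separation they require.

## 1. The theorem

Fix $\beta\in(0,2]$ and a Lévy measure $\nu$ on $\mathbb R^d$ with $\int(|z|^2\wedge|z|^\beta)\,\nu(dz)<\infty$. Let $N$ be a Poisson random measure with intensity $dt\,\nu(dz)$, let $\tilde N$ be its compensated version, and put
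$$dZ_t=\int_{|z|\le1}z\,\tilde N(dt,dz)+\int_{|z|>1}z\,N(dt,dz).$$
For a drift $b(x,\mu)$ that is Borel in $x$, consider
$$dX_t=b(X_t,\operatorname{Law}X_t)\,dt+dZ_t. \tag{1}$$
For a fixed probability measure $\mu$, the *frozen equation* is
$$dY_t=b(Y_t,\mu)\,dt+dZ_t. \tag{2}$$
We call $\pi$ a *stationary distribution* of (1), or an *invariant law* of (2), if that equation has a solution with law $\pi$ at all times. Bao and Wang assume that (1) is well posed, and then this is the unique solution started from $\pi$.

Let $\mathscr P_p$ be the set of probability measures with finite $p$-th moment, and write
$$w(x)=(1+|x|^2)^{1/2},\qquad B_M=\{\mu\in\mathscr P_p:\mu(|\cdot|^p)\le M\}.$$

**Hypothesis (H).** There are constants $C_b,\lambda_1,\lambda_2,\theta_1,\theta_4>0$, $\theta_2\ge0$ and $0<\theta_3\le p:=\beta+\theta_1-1$ such that, for all $x\in\mathbb R^d$ and $\mu\in\mathscr P_p$,
$$\langle x,b(x,\mu)\rangle\le C_b-\lambda_1|x|^{1+\theta_1}+\lambda_2\,w(x)^{\theta_2}\,\mu(|\cdot|^{\theta_3})^{\theta_4}.$$
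Moreover, with $\gamma=(\beta+\theta_2-2)^+/p$ and $\rho=\theta_3\theta_4/p$,
$$\text{either (i) }\ \gamma+\rho<1,\qquad\text{or (ii) }\ \gamma+\rho=1\ \text{ and }\ \lambda_2<\lambda_1 .$$

In [1], $p$ and $\gamma$ are called $\beta^*$ and $\gamma_1$. The conditions $\gamma<1$ and $\theta_2<1+\theta_1$ listed there follow from (H), because $\rho>0$.

**Theorem (Bao–Wang [1, Theorem 1.1]).** *Equation (1) has a stationary distribution in $\mathscr P_p$ under the following assumptions.*

- (A1) *Hypothesis (H) holds and $\theta_1\ge1-\beta/2$.*
- (A2) *For each $\mu\in\mathscr P_p$, equation (2) defines a $C_b$-Feller process with a unique invariant law $\pi^\mu$.*
- (A3) *The map $\mu\mapsto\pi^\mu$ is weakly continuous on $B_{M^*}$.*

Here $M^*$ is the explicit radius of [1, Lemma 2.2], as specified in [1, Remark 1.2(1)]. An arbitrary radius would not suffice; see Section 4. We prove the following stronger statement.

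**Theorem 1.** *Assume (H). There is $M_0>0$, depending only on $\beta$, $\nu$ and the constants in (H), with the following property. Suppose that for some $M\ge M_0$ one can choose an invariant law $\pi^\mu$ of (2), weakly continuously in $\mu\in B_M$. Then (1) has a stationary distribution in $B_M$.*

*Under (A1) one can take $M_0\le M^*$.*

The first assertion is proved in Section 2. The second is an elementary comparison of constants, given in the Appendix.

### Previous work and what is new

The strategy of finding a fixed point of $\mu\mapsto\pi^\mu$ comes from the Brownian case; see Tugaut [6] and Zhang [7]. Also for Brownian noise, Hua, Wang and Xie [4] recently combined the Schauder–Tychonoff theorem with a scalar "trapping" condition, of the same form as the second inequality in (4) below. Without dependence on the law, Lyapunov estimates under the balance condition $\beta+\theta_1>1$ are given by Kulik and Pavlyukevich [5]. Bounds like Lemma 2 are classical (see Glynn and Zeevi [3]), and our proof of it adapts the concave truncation used for diffusions in [2, Section 2.3]. We do not invoke any of these results.

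For the theorem above, the only earlier proof I know is the one in [1]. We keep the fixed point strategy and replace each of its technical stages.

| Stage | In [1] | Here |
|---|---|---|
| Jump term | An adjustable cutoff, inside a four-parameter family of estimates | One bound, showing that the term has lower order |
| Moments of $\pi^\mu$ | Stopping times, non-explosion, time averages, Krylov–Bogoliubov, the Feller property and uniqueness | Itô's formula for the bounded function $e^{-\delta V}$ |
| Invariant ball | Three Young inequalities and two separate cases | The inequality $s^\gamma-1\le\gamma(s-1)$ |
| Fixed point | A normed space of signed measures and Wasserstein compactness | Weak compactness, as in [4] |

The only tools beyond elementary measure theory are Itô's formula, Prokhorov's theorem, and the Schauder–Tychonoff theorem: *a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.*

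The multiplicity theorem [1, Theorem 1.3] is derived in Section 3. The uniqueness results of [1], which need further hypotheses, are not treated here.

## 2. The proof

The generator of (2) is $L_\mu u=\langle b(\cdot,\mu),\nabla u\rangle+Au$, where
$$Au(x)=\int\big[u(x+z)-u(x)-\langle\nabla u(x),z\rangle\mathbf 1_{|z|\le1}\big]\,\nu(dz).$$

**Lemma 2.** *Let $V(x)=(\varepsilon+|x-y|^2)^{\beta/2}$, where $\varepsilon>0$ and $y\in\mathbb R^d$. Suppose that $L_\mu V\le-f$, with $f$ Borel and bounded below. Then $\pi(f)\le0$ for every invariant law $\pi$ of (2).*

*Proof.* For $\delta>0$, the function $u=e^{-\delta V}$ and its first two derivatives are bounded. We have $\nabla u=-\delta u\nabla V$, and $e^{-t}\ge1-t$ gives
$$u(x+z)-u(x)\ge-\delta u(x)\,[V(x+z)-V(x)].$$
Hence $L_\mu u\ge-\delta uL_\mu V\ge\delta uf$.

Let $Y$ solve (2) with law $\pi$ at all times. By Itô's formula,
$$\int_0^1L_\mu u(Y_t)\,dt=u(Y_1)-u(Y_0)-\int_0^1\!\!\int[u(Y_{t-}+z)-u(Y_{t-})]\,\tilde N(dt,dz).$$
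The last integrand is bounded by a constant times $|z|\wedge1\in L^2(\nu)$, so the right side has mean zero. Therefore $\pi(e^{-\delta V}f)\le0$. Let $\delta\downarrow0$ and apply Fatou's lemma. ∎

For the rest of this section, $V=w^\beta$, so that $\nabla V=\beta w^{\beta-2}x$.

**Step 1: the jumps have lower order.** Since $w(x+z)^2=w(x)^2+2\langle x,z\rangle+|z|^2$ and $t\mapsto t^{\beta/2}$ is concave,
$$V(x+z)-V(x)-\langle\nabla V(x),z\rangle\le\tfrac\beta2\,w^{\beta-2}|z|^2\le|z|^2 .$$
For $|z|>1$ we use instead $w(x+z)\le w(x)+|z|$, which gives
$$V(x+z)-V(x)\le(w+|z|)^\beta-w^\beta\le3\,w^{(\beta-1)^+}|z|^\beta .$$
For $\beta\le1$, the last inequality follows from subadditivity of $t^\beta$. For $\beta>1$, it follows by integrating $\beta(w+t)^{\beta-1}\le\beta w^{\beta-1}+\beta t^{\beta-1}$ over $0\le t\le|z|$. Thus
$$AV\le3\,w^{(\beta-1)^+}\int(|z|^2\wedge|z|^\beta)\,\nu(dz).$$

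Now $(\beta-1)^+<p$, because $p>0$ and $\theta_1>0$. So the function
$$D(x):=w^{\beta-2}\big(C_b-\lambda_1|x|^{1+\theta_1}\big)+\beta^{-1}AV(x) \tag{3}$$
is bounded above on bounded sets, and $\limsup_{|x|\to\infty}D/w^p\le-\lambda_1$.

By (H) we can choose $a$ with $\lim_{M\to\infty}\lambda_2M^{\gamma+\rho-1}<a<\lambda_1$. There are then $C>0$ and $M_0>0$ such that
$$D\le C-a\,w^p,\qquad\text{and}\qquad C+\lambda_2M^{\gamma+\rho}\le aM\quad\text{for all }M\ge M_0 . \tag{4}$$
The remaining steps work for any positive $a,C,M_0$ satisfying (4).

**Step 2: the ball is invariant.** Let $M\ge M_0$ and $\mu\in B_M$. By Jensen's inequality, $\mu(|\cdot|^{\theta_3})^{\theta_4}\le M^\rho$. Also $w^{\beta+\theta_2-2}\le w^{p\gamma}$. Put $s=w^p/M$ and $\kappa=\lambda_2M^{\gamma+\rho}$. Then (H), (4) and the tangent-line inequality $s^\gamma-1\le\gamma(s-1)$ give
$$\beta^{-1}L_\mu V\le C-aMs+\kappa s^\gamma\le-aM(s-1)+\kappa(s^\gamma-1)\le-(aM-\gamma\kappa)(s-1).$$
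Here $aM-\gamma\kappa\ge C>0$. By Lemma 2, every invariant law $\pi$ of (2) satisfies $\pi(s-1)\le0$, that is,
$$\pi(w^p)\le M. \tag{5}$$
In particular, $\pi\in B_M$.

**Step 3: the fixed point.** Give the finite signed measures the weak topology induced by $C_b(\mathbb R^d)$. This topology is Hausdorff and locally convex. The set $B_M$ is convex and contains $\delta_0$. It is tight by Markov's inequality, and closed because moments are lower semicontinuous. By Prokhorov's theorem it is compact.

By Step 2, the continuous map $\mu\mapsto\pi^\mu$ sends $B_M$ into itself. By the Schauder–Tychonoff theorem it has a fixed point $\mu$. For this $\mu$, equation (2) has a solution with law $\mu$ at all times, and that process solves (1). ∎

## 3. Multiplicity

We first restate assumption (A4) of [1], writing $R$ for the constant $M_*$ there and requiring only non-strict convexity. For $\varepsilon>0$ and $y\in\mathbb R^d$, put $V_y(x)=(\varepsilon+|x-y|^2)^{\beta/2}$ and
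$$J(r)=\tfrac\beta2\,\varepsilon^{\beta/2-1}\int_{|z|\le1}|z|^2\,\nu(dz)+\int_{|z|>1}\big[(2r|z|)^{\beta/2}+|z|^\beta\big]\,\nu(dz).$$

**(A4) at $y$.** There are $\varepsilon,R>0$ and a continuous function $g$ on $[0,\infty)^2$ such that
$$\langle\nabla V_y(x),b(x,\mu)\rangle+J(|x-y|)\le-g\big(|x-y|,\mu(|\cdot-y|)\big)$$
for all $x$ and all $\mu\in\mathscr P_p\cap\mathscr P_1$. The function $g$ is convex in its first variable and nonincreasing in its second, and $g(r,R)>0$ for $r\ge R$.

Let $S_y$ be the weakly compact convex set of probability measures with $\mu(|\cdot-y|)\le R$.

**Corollary 3.** *Assume (H), and let $M\ge M_0$. Suppose that (2) has an invariant law $\pi^\mu$ for each $\mu\in\mathscr P_p$, and that $\mu\mapsto\pi^\mu$ is weakly continuous on $B_M$. If (A4) holds at $y$, then (1) has a stationary distribution in $B_M\cap S_y$. If (A4) holds at $y_1,\dots,y_k$ with the same $R$, and $|y_i-y_j|>2R$ for $i\ne j$, then these $k$ stationary distributions are distinct.*

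This contains [1, Theorem 1.3], which requires $|y_i-y_j|>4R$.

*Proof.* Concavity and subadditivity of $t^{\beta/2}$ give, respectively,
$$V_y(x+z)-V_y(x)\le\langle\nabla V_y(x),z\rangle+\tfrac\beta2\,\varepsilon^{\beta/2-1}|z|^2, \tag{6}$$
$$V_y(x+z)-V_y(x)\le(2|x-y||z|)^{\beta/2}+|z|^\beta. \tag{7}$$
Hence $AV_y\le J(|\cdot-y|)$.

Let $\mu\in S_y\cap\mathscr P_p$, and put $G=g(\cdot,R)$, which is bounded below. Then $L_\mu V_y\le-G(|\cdot-y|)$, so Lemma 2 gives $\pi^\mu(G(|\cdot-y|))\le0$. In particular, $G\le0$ somewhere in $[0,R)$. Since $G(R)>0$, a supporting line of $G$ at $R$ has slope $c>0$, and $G(r)\ge c(r-R)$ for all $r\ge0$. Therefore $\pi^\mu\in S_y$.

Next we check that $B_M\cap S_y$ is nonempty. The $p$-th moment attains a finite minimum $m$ on the compact set $S_y\ni\delta_y$, say at $\mu$. If $m>M$, then (5) with radius $m$ gives $\pi^\mu(|\cdot|^p)<\pi^\mu(w^p)\le m$, contradicting minimality.

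Step 3 now applies to $B_M\cap S_y$. Finally, the sets $S_{y_i}$ are disjoint, because $|y_i-y_j|\le\mu(|\cdot-y_i|)+\mu(|\cdot-y_j|)$ for every $\mu$. ∎

## 4. Two remarks

Let $Z$ be symmetric with bounded jumps, and let $b(x,\mu)=-x+F(\bar\mu)$. Here $F$ is bounded and $\bar\mu$ is the mean of $\mu$, set to $0$ when undefined. Then (A1) holds with $\beta=p=2$, $\theta_2=0$ and $\theta_1=\theta_3=\theta_4=1$. Assumption (A2) also holds, and $\pi^\mu$ is the law of $F(\bar\mu)+\int_0^\infty e^{-t}\,dZ_t$. So the mean of any stationary distribution is a fixed point of $F$.

**A fixed point theorem is unavoidable.** The mean is weakly continuous on each $B_M$. Theorem 1 therefore implies that every bounded continuous map $F:\mathbb R^d\to\mathbb R^d$ has a fixed point, which is Brouwer's theorem.

**The radius in (A3) cannot be arbitrary.** On $\mathbb R^2=\mathbb C$, take $F(m)=m+v(m)$ with
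$$v(m)=\begin{cases}1-|m|^2,&|m|<1,\\ im,&|m|=1,\\ m/|m|-m,&|m|>1.\end{cases}$$
Then $F$ is bounded and $\mu\mapsto\pi^\mu$ is continuous on $B_M$ for $M<1$. But $F$ has no fixed point, so (1) has no stationary distribution.

This example is well posed for integrable initial data. Indeed, the mean solves $\dot m=v(m)$, so $h=|m|^2-1$ satisfies $|\dot h|\le2|h|$. The mean therefore stays in one of the three regions, and $v$ is Lipschitz on each of them.

## Appendix. Comparison with the radius in [1]

Assume (A1), so that $p\ge\beta/2$. We check that the radius of [1] satisfies (4), which proves the last assertion of Theorem 1. The parameters below appear only because that radius is defined through them.

**The definition of $M^*$.** For $c\ge0$, $0\le\theta<1$ and $\eta>0$, write Young's constant as
$$\mathcal Y(c,\theta,\eta)=\sup_{t>0}(ct^\theta-\eta t)=(1-\theta)(\theta/\eta)^{\theta/(1-\theta)}c^{1/(1-\theta)},\qquad 0^0=1 .$$
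Put $k=1+\theta_1$ and $\Lambda=\lambda_1\big(r^2/(1+r^2)\big)^{k/2}$, with the following choices.

- In case (i), $r=1$ and $\eta=\Lambda/8$.
- In case (ii), $r>0$ is determined by $\Lambda=(\lambda_1+\lambda_2)/2$, and $\eta=(\lambda_1-\lambda_2)/8$.

Take any $l>1$ with $\int_{|z|>l}(2|z|)^{\beta/2}\,d\nu\le\beta\eta$. Put $n=\big|\int_{1<|z|\le l}z\,d\nu\big|$ and
$$C=C_b+\mathcal Y\Big(n,\frac{(\beta-1)^+}{p},\eta\Big)+\Lambda(1+r^2)^{p/2}+\frac12\int_{|z|\le l}|z|^2\,d\nu+\frac1\beta\int_{|z|>l}|z|^\beta\,d\nu .$$
This is $\Phi/\beta$ in the notation of [1]. (At $\beta=2$, the function $\Gamma$ of [1] is evaluated outside its stated domain. We read it as Young's constant, which is its role there.)

The radius $M^*$ is at least $M_1^*$ in case (i) and at least $M_2^*$ in case (ii), where
$$M_1^*=\frac{16(C+C')}{3\Lambda},\qquad C'=\mathcal Y\Big(\mathcal Y\big(\lambda_2,\gamma,\tfrac\Lambda2\big),\frac{\rho}{1-\gamma},\frac\Lambda8\Big),\qquad M_2^*=\frac{4C}{\lambda_1-\lambda_2}.$$
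We verify (4) with this $C$, taking $(a,M_0)=(\frac{13}{16}\Lambda,M_1^*)$ in case (i) and $(a,M_0)=(\Lambda-2\eta,M_2^*)$ in case (ii).

**The second inequality in (4).** In case (ii) it is immediate, since $a=\lambda_2+(\lambda_1-\lambda_2)/4$. In case (i), the definition of $\mathcal Y$ gives
$$\lambda_2M^{\gamma+\rho}\le\tfrac12\Lambda M+\mathcal Y\big(\lambda_2,\gamma,\tfrac\Lambda2\big)M^{\rho/(1-\gamma)}\le\tfrac58\Lambda M+C',$$
and $C+C'\le\frac3{16}\Lambda M$ for $M\ge M_1^*$.

**The first inequality in (4).** With $\varepsilon=1$ and $y=0$, use (6) for $|z|\le l$ and (7) for $|z|>l$. Since $|x|^{\beta/2}\le w^p$,
$$\beta^{-1}AV\le n\,w^{\beta-1}+\eta\,w^p+\frac12\int_{|z|\le l}|z|^2\,d\nu+\frac1\beta\int_{|z|>l}|z|^\beta\,d\nu .$$
Also $n\,w^{\beta-1}\le\mathcal Y(n,(\beta-1)^+/p,\eta)+\eta\,\mathbf 1_{\beta>1}w^p$. Substituting into (3),
$$D\le C-\big(\Lambda Q-\eta-\eta\,\mathbf 1_{\beta>1}\big)w^p,\qquad Q=\frac{\lambda_1}{\Lambda}\Big(\frac{|x|}{w}\Big)^k+\Big(\frac{1+r^2}{w^2}\Big)^{p/2}.$$
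The first term of $Q$ is at least $1$ when $|x|\ge r$, and the second is at least $1$ when $|x|\le r$. So $Q\ge1$. This settles case (ii), and also case (i) when $\beta\le1$.

In case (i) with $\beta>1$, it remains to show that $Q\ge17/16$. Here $Q=\xi^{k/2}+(2-\xi)^{p/2}$ with $\xi=2|x|^2/w^2$. Moreover $p\ge\frac12$ and $p\le k=p+2-\beta\le3p$. With $t=\max(\xi,2-\xi)\in[1,2]$, we get
$$Q\ge t^{p/2}+(2-t)^{3p/2}.$$
If $t^{p/2}\ge17/16$, we are done. Otherwise $t<(17/16)^4<3/2$, so $t^2(2-t)-1=(t-1)(1+t-t^2)\ge0$. Hence
$$Q\ge1+t^{-3p}\ge1+(16/17)^6>17/16 .\qquad∎$$

## References

1. J. Bao and J. Wang, *Stationary distributions of McKean–Vlasov SDEs with jumps: existence, uniqueness, and multiplicity*, arXiv:2504.15898 (2025).
2. V. I. Bogachev, N. V. Krylov, M. Röckner and S. V. Shaposhnikov, *Fokker–Planck–Kolmogorov Equations*, American Mathematical Society, 2015.
3. P. W. Glynn and A. Zeevi, *Bounding stationary expectations of Markov processes*, IMS Collections **4** (2008), 195–214.
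4. S. Hua, T. Wang and L. Xie, *Long-time behavior of McKean–Vlasov stochastic systems with singular coefficients*, arXiv:2609.27267 (2026).
5. A. Kulik and I. Pavlyukevich, *Moment bounds for dissipative semimartingales with heavy jumps*, arXiv:2004.12449 (2020).
6. J. Tugaut, *Phase transitions of McKean–Vlasov processes in double-wells landscape*, Stochastics **86** (2014), 257–284.
7. S.-Q. Zhang, *Existence and non-uniqueness of stationary distributions for distribution dependent SDEs*, Electron. J. Probab. **28** (2023), Paper No. 93.
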